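\documentclass[12pt]{article}

\usepackage[letterpaper,margin=0.85in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\Pp{\mathsf{P}}
\def\one{\mathbf{1}}
\def\eps{\epsilon}

\begin{document}

\title{Time Reversal for Random Switching near Bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Markov processes obtained by switching a parameter at random across a fold, Hopf, transcritical or pitchfork bifurcation were classified by Hurth and Kuehn. We give a short, self-contained proof of their classification. Reversing time turns a supercritical normal form into a subcritical one, and it turns the tail of an invariant measure into the probability of avoiding blow-up. We compute this probability with one explicit martingale. The existence threshold, uniqueness and the invariant densities follow together, with no separate argument for the critical case. We also obtain exact blow-up probabilities for all switching rates.
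\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

This paper is concerned with an ordinary differential equation (ODE)
\begin{equation}
\label{eq:ODE}
x'=f(x,p),\qquad x\in\R^d,
\end{equation}
in which $f$ is a normal form with a bifurcation at $p=0$ and the parameter jumps at random between two values $p_-<0<p_+$. It leaves $p_\pm$ at rate $\lambda_\pm>0$. The state and the parameter together form a piecewise deterministic Markov process (PDMP). The main result of Hurth and Kuehn~\cite{HK} classifies these processes in terms of the two numbers
\begin{equation}
\label{eq:ab}
\alpha=\frac{\lambda_+}{p_+},\qquad \beta=-\frac{\lambda_-}{p_-}.
\end{equation}
For the supercritical pitchfork, supercritical Hopf and transcritical bifurcations, nontrivial invariant probability measures exist exactly when $\alpha<\beta$, and the nontrivial ergodic ones have explicit densities. In the other cases, and on one side of the transcritical equilibrium, trajectories can blow up in finite time. We derive the whole classification from three observations about the process with reversed vector fields:

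\begin{enumerate}
\item[(O1)] The reversed process either blows up or converges to the origin.
\item[(O2)] An explicit martingale gives the probabilities of the two outcomes, as in the gambler's ruin problem.
\item[(O3)] Tail distribution functions of the original process evolve under the semigroup of the reversed process.
\end{enumerate}

We first describe the existing proofs and the origin of these ideas.\medskip

The proof in~\cite{HK} draws on the general theory of PDMPs. Existence comes from the stochastic persistence theorem of Bena\"im and Strickler~\cite{BS}. Uniqueness and absolute continuity come from H\"ormander-type criteria~\cite{BH,BLMZ}. A regularity theorem~\cite{BHM} then justifies the Fokker--Planck equations, whose solution also decides the critical case $\alpha=\beta$. The Hopf bifurcation needs an additional control argument, and the blow-up results need a second application of persistence theory to modified vector fields. Persistence theory and the stationary equations are also the tools in the recent treatment of switched population models by Hening and Sabharwal~\cite{HS}. The formula for the densities is much older: see Kitahara, Horsthemke and Lefever~\cite{KHL}, and also~\cite{KHLI,FGR}.

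Another known route, which works for general stationary noise, is to make the normal form linear by substituting $1/x$ or $1/x^2$ for $x$ and then to apply the ergodic theorem; see Xu~\cite{Xu} and Arnold~\cite[Section~9.3]{Arnold}. This expresses the stationary solution through an exponential functional of the noise. The critical case then needs its own argument, and the law of the functional has to be found separately.

Observation (O3) is an instance of Siegmund duality~\cite{Siegmund}, in its pathwise form for systems driven by stationary noise~\cite{SR}. The closest precedents for our method are the work of Asmussen and Kella~\cite{AK}, who decide the stability of a modulated dam through an associated ruin problem, and that of Gu\'eneau and Touzo~\cite{GT}, who compute both sides of the duality for a two-state switching process between two walls. The martingale in (O2) comes from a scale function, as in Feller's theory of one-dimensional diffusions. We claim none of these devices as new.\medskip

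Our contribution is to show that they replace all of the general theory above. One computation yields existence, uniqueness, the densities and nonexistence for $\alpha\ge\beta$. It uses no compactness argument, ergodic theorem or a priori regularity of invariant measures. Moreover, the reversed process is itself the switched subcritical normal form, so the same computation proves the blow-up theorems. It also gives the exact probability of blow-up and shows that this probability is one when $\alpha=\beta$, which is not decided in~\cite{HK}.\medskip

Section~\ref{sec:background} fixes the notation and lists the facts about the switching chain that we use. Section~\ref{sec:reversal} proves (O1)--(O3) and is the core of the paper. In Section~\ref{sec:stable} we read off the invariant measures, and in Section~\ref{sec:unstable} the blow-up results. Statements from~\cite{HK} are numbered as in its arXiv version.

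%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
\label{sec:background}

\subsection{Normal Forms}

As in~\cite{HK}, equation~\eqref{eq:ODE} is one of the following:
\[
\begin{array}{ll}
\text{pitchfork:} & x'=px\mp x^3,\\
\text{Hopf, in polar coordinates:} & \theta'=1,\quad r'=pr\mp r^3,\\
\text{transcritical:} & x'=px-x^2,\\
\text{fold:} & x'=p-x^2.
\end{array}
\]
The upper sign gives the supercritical case and the lower sign the subcritical one.

\subsection{Piecewise Deterministic Markov Processes}

Let $I=\{-1,1\}$, and write $p_{\pm1}=p_\pm$ and $\lambda_{\pm1}=\lambda_\pm$. Let $E=(E_t)_{t\ge0}$ be the Markov chain on $I$ that leaves $i$ at rate $\lambda_i$. Its stationary law $m$ is given by $m_i=\lambda_{-i}/(\lambda_++\lambda_-)$, so $m_i\lambda_i$ does not depend on $i$. We use two textbook properties of this chain.

\begin{enumerate}
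\item[(F1)] \emph{Reversibility}~\cite[Section~3.7]{Norris}. If $E_0$ has law $m$, then $(E_{t-s})_{0\le s\le t}$, made right-continuous, has the same law as $(E_s)_{0\le s\le t}$.
\item[(F2)] \emph{Compensation of jumps}~\cite[Chapter~II]{Bremaud}. Let $J_t$ be the number of switches up to time $t$. If $V$ is adapted, left-continuous and bounded on $[0,t]$, then $\int_0^tV_s\,(dJ_s-\lambda_{E_s}\,ds)$ has mean zero.
\end{enumerate}

The PDMP associated with~\eqref{eq:ODE} is $(X,E)$, where $X_t'=f(X_t,p_{E_t})$. Write $(\Pp^t)$ for its semigroup; a trajectory that blows up is discarded at that time. A probability measure $\eta$ with $\eta\Pp^t=\eta$ for all $t\geq 0$ is an \emph{invariant probability measure} (IPM). Call a measurable set $A$ \emph{$\eta$-invariant} if, for each $t$, we have $\Pp^t\one_A=1$ at $\eta$-almost every point of $A$. The IPM $\eta$ is \emph{ergodic} if all such sets have measure $0$ or $1$. The following standard observation lets us treat invariant pieces of the state space one at a time.

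\begin{lem}
\label{lem:pieces}
Suppose that the state space is partitioned into finitely many measurable pieces, none of which can be left, and that each piece carries at most one IPM. Then these IPMs are exactly the ergodic ones, and every IPM is a convex combination of them.
\end{lem}

\begin{proof}
Let $\eta$ be an IPM and let $A$ be $\eta$-invariant. The measure $(\eta|_A)\Pp^t$ is at most $\eta$ and gives mass $\eta(A)$ to $A$ and none to its complement, so it equals $\eta|_A$. Taking for $A$ each of the pieces gives the convex combination. If $\eta$ charges two pieces, it is not ergodic. If it lives on one piece and $\eta(A)>0$, then $\eta|_A/\eta(A)=\eta$ by uniqueness, so $\eta(A)=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Time Reversal on the Half-Line}
\label{sec:reversal}

Fix $k\in\{1,2\}$, and put $f_i(x)=p_ix-x^{k+1}$ and $b=p_+^{1/k}$. On $(0,b)$ the sign of $f_i$ is $i$, and on $[b,\infty)$ both vector fields are nonpositive. We consider on $(0,\infty)$ the two equations
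\[
X_t'=f_{E_t}(X_t),\qquad Y_t'=-f_{E_t}(Y_t).
\]
The process $X$ stays in $(0,\infty)$ for all time, and $(\Pp^t)$ denotes the semigroup of $(X,E)$ on $(0,\infty)\times I$. The reversed process $Y$ has a blow-up time $\zeta\le\infty$, and we set $Y_t=\infty$ for $t\ge\zeta$. Since $Y'\ge-p_+Y$,
\begin{equation}
\label{eq:lower}
Y_t\ge e^{-p_+(t-s)}\,Y_s,\qquad 0\le s\le t.
\end{equation}
We write $\PP_{y,i}$ and $\EE_{y,i}$ when $(Y_0,E_0)=(y,i)$, and we let
\[
q(y,i)=\PP_{y,i}(\zeta=\infty)
\]
be the probability of avoiding blow-up. Finally, define
\begin{equation}
\label{eq:rho}
\rho_i(x)=x^{\beta-\alpha-1}\,(x^k-p_-)^{-\frac{\beta}{k}-\frac{1-i}{2}}\,(p_+-x^k)^{\frac{\alpha}{k}-\frac{1+i}{2}},\qquad 0<x<b,
\end{equation}
and $\rho_i(x)=0$ for $x\ge b$. Both functions are integrable near $b$. They are integrable near $0$ if and only if $\alpha<\beta$.

\begin{thm}
\label{thm:main}
For the process $(X,E)$ on $(0,\infty)\times I$ we have the following alternative.
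\begin{enumerate}
\item If $\alpha<\beta$, there is exactly one IPM $\mu$. It has densities $C\rho_i$, $i\in I$, for a normalizing constant $C$, and
\begin{equation}
\label{eq:q}
q(y,i)=\mu\big((y,\infty)\times\{i\}\big)/m_i.
\end{equation}
\item If $\alpha\ge\beta$, there is no IPM, and $q\equiv0$.
\end{enumerate}
Moreover, if a probability measure $\nu$ satisfies $\nu\Pp^T=\nu$ for a single $T>0$, then $\alpha<\beta$ and $\nu=\mu$.
\end{thm}

The next three lemmas are the observations (O1)--(O3).

\begin{lem}
\label{lem:dichotomy}
Almost surely, $\zeta<\infty$ or $Y_t\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Fix $\eps>0$. As $-f_{-1}(y)\ge y^{k+1}$, there is an integer $N$ such that all solutions of $y'=-f_{-1}(y)$ starting in $[\eps e^{-p_+},\infty)$ blow up within time $N-1$. Given the past up to time $n$, the event that $E=-1$ throughout $[n+1,n+N]$ has probability at least some constant $\gamma>0$. On this event, $\eps\le Y_n<\infty$ implies $n<\zeta\le n+N$, by~\eqref{eq:lower}. Hence
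\[
\gamma\sum_{n\ge0}\PP_{y,i}(\eps\le Y_n<\infty)\le\sum_{n\ge0}\PP_{y,i}(n<\zeta\le n+N)\le N.
\]
Since $\eps$ is arbitrary, the Borel--Cantelli lemma gives $Y_n\to0$ almost surely on $\{\zeta=\infty\}$. Finally, $Y_t\le e^{p_+}Y_{\lceil t\rceil}$ by~\eqref{eq:lower}.
\end{proof}

\begin{lem}
\label{lem:martingale}
Let $h(y,i)=\lambda_i\int_y^\infty\rho_i(x)\,dx$ for $0<y\le\infty$. Then
\begin{equation}
\label{eq:harmonic}
\EE_{y,i}\,h(Y_t,E_t)=h(y,i),\qquad t\ge0.
\end{equation}
The limit $H=h(0+,i)\in(0,\infty]$ does not depend on $i$, and it is finite if and only if $\alpha<\beta$.
\end{lem}

\begin{proof}
Let $\varphi(x)=x^{\beta-\alpha}(x^k-p_-)^{-\beta/k}(p_+-x^k)^{\alpha/k}$ on $(0,b)$, and let $\varphi=0$ on $[b,\infty]$. This function is continuous, and $\rho_if_i=i\varphi$. On $(0,b)$,
\[
\frac{\varphi'}{\varphi}=\beta\Big(\frac1x-\frac{x^{k-1}}{x^k-p_-}\Big)-\alpha\Big(\frac1x+\frac{x^{k-1}}{p_+-x^k}\Big)=-\frac{\lambda_-}{f_{-1}}-\frac{\lambda_+}{f_1}.
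\]
Thus $\varphi'=\lambda_-\rho_{-1}-\lambda_+\rho_1$, and integration gives
\[
h(y,1)-h(y,-1)=\varphi(y).
\]
If $\alpha<\beta$, then $\varphi(0+)=0$, so the two limits $h(0+,\pm1)$ are finite and equal. Otherwise both are infinite.

Now follow $h(Y_t,E_t)$ along a trajectory. While $E_t=i$, it changes at rate $\lambda_i\rho_i(Y_t)f_i(Y_t)=i\lambda_i\varphi(Y_t)$. When $E$ leaves $i$, it jumps by $-i\varphi(Y_t)$. Both statements remain true after $Y$ enters $[b,\infty]$, because $Y$ stays there and $h$ and $\varphi$ vanish there. Therefore
\[
h(Y_t,E_t)=h(Y_0,E_0)-\int_0^tE_{s-}\,\varphi(Y_s)\,(dJ_s-\lambda_{E_s}\,ds).
\]
By~\eqref{eq:lower}, the integrand is bounded on $[0,t]$ by the finite constant $\sup\{\varphi(x):x\ge ye^{-p_+t}\}$. So (F2) gives~\eqref{eq:harmonic}.
\end{proof}

A finite measure $\nu$ on $(0,\infty)\times I$ is determined by its \emph{tail function}
\[
G_\nu(y,i)=\nu\big((y,\infty)\times\{i\}\big)/m_i,\qquad G_\nu(\infty,i)=0.
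\]

\begin{lem}
\label{lem:duality}
For all $t\ge0$, $y>0$ and $i\in I$, we have $G_{\nu\Pp^t}(y,i)=\EE_{y,i}\,G_\nu(Y_t,E_t)$.
\end{lem}

\begin{proof}
Fix $t$ and $y$. Let $Y$ start at $y$, and let $\widehat Y$ be defined like $Y$ but with the switching path $(E_{t-s})_{0\le s\le t}$. The function $s\mapsto X_{t-s}$ solves the same scalar ODE as $\widehat Y$. Solutions of that ODE keep their order, so
\[
X_t>y\quad\Longleftrightarrow\quad X_0>\widehat Y_t.
\]
This includes the case that $\widehat Y$ blows up, in which both sides are false. Integrate over the initial condition with respect to $\nu$, and write $\EE_m$ for the expectation when $E_0$ has law $m$. We get
\[
\nu\Pp^t\big((y,\infty)\times\{i\}\big)
=\EE_m\big[\one_{\{E_t=i\}}\,G_\nu(\widehat Y_t,E_0)\big]
=\EE_m\big[\one_{\{E_0=i\}}\,G_\nu(Y_t,E_t)\big],
\]
where the second equality is (F1). Now divide by $m_i$.
\end{proof}

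\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dichotomy}, $h(Y_t,E_t)$ converges almost surely, to $H$ on $\{\zeta=\infty\}$ and to $0$ elsewhere. Let $t\to\infty$ in~\eqref{eq:harmonic}. If $\alpha\ge\beta$, then $H=\infty$ while $h(y,i)<\infty$, and Fatou's lemma gives $q\equiv0$. If $\alpha<\beta$, bounded convergence gives $q=h/H$.

In the latter case, let $\mu$ have the densities $C\rho_i$ with $C=m_i\lambda_i/H$, which does not depend on $i$. Then $G_\mu=h/H=q$, which is~\eqref{eq:q}. Since $G_\mu(0+,i)=1$, the mass of $\mu$ is one. Lemmas~\ref{lem:martingale} and~\ref{lem:duality} give $G_{\mu\Pp^t}=G_\mu$, so $\mu$ is an IPM.

Now let $\alpha,\beta$ be arbitrary, and let $\nu$ be a probability measure with $\nu\Pp^T=\nu$. Its marginal on $I$ is fixed by the time-$T$ transition matrix of $E$, whose entries are positive. So this marginal is $m$, which means that $G_\nu(0+,i)=1$. By Lemmas~\ref{lem:duality} and~\ref{lem:dichotomy} and bounded convergence,
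\[
G_\nu(y,i)=\EE_{y,i}\,G_\nu(Y_{nT},E_{nT})\longrightarrow q(y,i)\qquad(n\to\infty).
\]
Hence $G_\nu=q$. In particular $q\not\equiv0$, so $\alpha<\beta$ and $\nu=\mu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Nontrivial Trapping Regions}
\label{sec:stable}

We keep the grouping of~\cite{HK} and begin with the normal forms that have a bounded forward invariant set of positive measure for both parameter values. In each of them the origin is a common equilibrium. It carries exactly one IPM, namely the product $\delta$ of the point mass at the origin and $m$.

\subsection{Supercritical Pitchfork Bifurcation}

\begin{thm}[{\cite[Theorems~3.1 and~3.2]{HK}}]
\label{thm:pitchfork}
Consider the PDMP on $\R\times I$ associated with $x'=px-x^3$.
\begin{enumerate}
\item If $\alpha<\beta$, there are exactly three ergodic IPMs. They are $\delta$, the measure on $(0,\infty)\times I$ with densities $C\rho_i(x)$, and the measure on $(-\infty,0)\times I$ with densities $C\rho_i(-x)$. Here $\rho_i$ is given by~\eqref{eq:rho} with $k=2$.
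\item If $\alpha\ge\beta$, there is no IPM other than $\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
Trajectories cannot leave $(-\infty,0)$, $\{0\}$ or $(0,\infty)$. Theorem~\ref{thm:main} with $k=2$ describes the IPMs on the positive half-line and, since the vector fields are odd, on the negative one. Apply Lemma~\ref{lem:pieces}.
\end{proof}

\subsection{Supercritical Hopf Bifurcation}

Let $\ell$ be the uniform probability measure on $S^1=\R/2\pi\mathbb{Z}$. In this subsection, $\mu$ and $(\Pp^t)$ refer to the radial process, which is the process of Theorem~\ref{thm:main} with $k=2$.

\begin{thm}[{\cite[Theorem~3.3]{HK}}]
\label{thm:hopf}
Consider the PDMP on $\R^2\times I$ associated with $\theta'=1$, $r'=pr-r^3$.
\begin{enumerate}
\item If $\alpha<\beta$, the ergodic IPMs are exactly $\delta$ and $\ell\otimes\mu$.
\item If $\alpha\ge\beta$, there is no IPM other than $\delta$.
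\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:pieces}, it suffices to find the IPMs on $S^1\times(0,\infty)\times I$. For a probability measure $\eta$ on this space and a Borel set $A\subset S^1$, let $\eta_A=\eta(A\times\cdot)$. The angle turns at unit speed and does not affect the other components. So $\eta$ is invariant if and only if
\[
\eta_A\Pp^t=\eta_{A+t}\qquad\text{for all $A$ and all $t\ge0$}.
\]
If $\alpha<\beta$, this holds for $\ell\otimes\mu$. Conversely, suppose that it holds for $\eta$. Comparing masses shows that the angular marginal of $\eta$ is rotation invariant, hence equal to $\ell$. Taking $t=2\pi$ shows that $\eta_A/\ell(A)$ is fixed by $\Pp^{2\pi}$ whenever $\ell(A)>0$. The last assertion of Theorem~\ref{thm:main} gives $\alpha<\beta$ and $\eta_A=\ell(A)\mu$.
\end{proof}

\subsection{Transcritical Bifurcation}

\begin{thm}[{\cite[Theorems~3.4 and~3.5]{HK}}]
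\label{thm:transcritical}
Consider the PDMP on $[0,\infty)\times I$ associated with $x'=px-x^2$.
\begin{enumerate}
\item If $\alpha<\beta$, there are exactly two ergodic IPMs. They are $\delta$ and the measure with densities $C\rho_i$, where $\rho_i$ is given by~\eqref{eq:rho} with $k=1$.
\item If $\alpha\ge\beta$, there is no IPM other than $\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:main} for $k=1$ with Lemma~\ref{lem:pieces}.
\end{proof}

On the negative half-line this normal form behaves like a subcritical one, and it is covered by Theorem~\ref{thm:blowup} below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{One Nontrivial Trapping Region}
\label{sec:unstable}

\subsection{Subcritical Pitchfork and Hopf Bifurcations}

For the subcritical pitchfork and Hopf normal forms, the distance $Z=|X|$ from the origin solves
\begin{equation}
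\label{eq:Z}
Z_t'=p_{E_t}Z_t+Z_t^{k+1}
\end{equation}
with $k=2$. For the transcritical normal form on $(-\infty,0)$ it solves~\eqref{eq:Z} with $k=1$. Put
\[
\tilde p_i=-p_{-i},\qquad\tilde\lambda_i=\lambda_{-i}.
\]
The chain $-E$ has the rates $\tilde\lambda_i$, and $(Z,-E)$ is exactly the reversed process of Section~\ref{sec:reversal} for these new parameters. The change of parameters exchanges $\alpha$ with $\beta$ and $m_1$ with $m_{-1}$, and it replaces $b$ by $c=|p_-|^{1/k}$. If $\alpha>\beta$, let $\tilde\mu$ be the IPM that Theorem~\ref{thm:main} provides for the new parameters. Let $\tau_a=\inf\{t\ge0:Z_t\ge a\}$.

\begin{thm}
\label{thm:blowup}
Let $(Z_0,E_0)$ have an arbitrary law $\nu$ on $(0,\infty)\times I$.
\begin{enumerate}
\item $Z$ blows up in finite time if and only if $\tau_{c+1}<\infty$. In that case,
\[
\tau_a-\tau_{a-1}<g(a):=(a-c-1)^{-2}\qquad\text{for all }a\ge c+2.
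\]
\item Almost surely, $Z$ blows up in finite time or converges to $0$. In particular, $\nu$ is not an IPM.
\item If $\alpha\le\beta$, blow-up occurs almost surely.
\item If $\alpha>\beta$, the probability that $Z_t\to0$, given $(Z_0,E_0)=(z,i)$, is
\begin{equation}
\label{eq:survive}
\tilde\mu\big((z,\infty)\times\{-i\}\big)/m_i.
\end{equation}
The probability of blow-up is positive, and it is less than one if and only if $\nu((0,c)\times I)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Whenever $Z\ge c+1$ we have $Z'\ge Z(Z^k-c^k)\ge(Z-c)^2$. So $Z$ blows up once it has reached $c+1$, and $\tau_a-\tau_{a-1}\le\int_{a-1}^a(z-c)^{-2}\,dz<g(a)$. This proves part~1.

The dichotomy in part~2 is Lemma~\ref{lem:dichotomy}. It implies that the probability of finding $Z_t$ in a given compact subset of $(0,\infty)$ tends to $0$, which rules out an IPM. Part~3 and formula~\eqref{eq:survive} are the statements about $q$ in Theorem~\ref{thm:main}. The densities of $\tilde\mu$ are positive exactly on $(0,c)$, so~\eqref{eq:survive} lies strictly between $0$ and $1$ for $z<c$ and vanishes for $z\ge c$. Integrating with respect to $\nu$ completes part~4.
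\end{proof}

The function $g$ is decreasing and integrable on $[c+2,\infty)$. Thus Theorem~\ref{thm:blowup} contains Proposition~3.6, Theorem~3.7, Lemma~3.8 and Theorem~4.1 of~\cite{HK}, along with the subcritical Hopf case. Those results are phrased for the process stopped at $\tau_a$ with $a\ge c+2$, which changes none of the events involved. Where they use negative levels $a$, the monotonicity of $g$ is to be read in terms of $|a|$.

\begin{remark}
For an example, take the transcritical normal form with $p_\pm=\pm1$, $\lambda_-=1$ and $\lambda_+=2$, started at $X_0=-z\in(-1,0)$. By~\eqref{eq:survive}, blow-up is avoided with probability $\frac{1-z}{1+z}$ if $E_0=-1$, and with probability $\big(\frac{1-z}{1+z}\big)^2$ if $E_0=1$.
\end{remark}

\subsection{Fold Bifurcation}

For the normal form $x'=p-x^2$, let $Z=-X$ and $c=\sqrt{p_+}$, and define $\tau_a$ as before.

\begin{thm}[{\cite[Theorem~4.2]{HK}}]
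\label{thm:fold}
For every initial law on $\R\times I$, the process $X$ almost surely reaches $-\infty$ in finite time. Moreover, part~1 of Theorem~\ref{thm:blowup} holds for $Z$.
\end{thm}

\begin{proof}
Whenever $Z\ge c+1$ we have $Z'\ge Z^2-c^2\ge(Z-c)^2$, so part~1 follows as above. While $E_t=-1$ we have $Z'=Z^2+|p_-|$, and every solution of this equation blows up within the time $\int_\R(z^2+|p_-|)^{-1}\,dz<\infty$. The successive stays of $E$ in the state $-1$ are independent and exponential with rate $\lambda_-$. Almost surely one of them lasts longer than this time.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
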